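# A direct proof of the sharp fractional Hardy inequality on arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cinti and Prinari proved that, for $sp>N$, the punctured space has the smallest fractional Hardy constant among all proper open subsets of $\mathbb R^N$. We give a short, self-contained proof. The idea is to keep only those pairs of points whose distances to the boundary have ratio less than a fixed $\rho<1$. The inequality then follows from the convexity of $|\cdot|^p$, a nearest boundary point and one inversion. The proof uses no fractional $p$-Laplacian, no principal values and no approximation of the domain. The sharp inequality on the punctured space is obtained as a special case.

## 1. Introduction

Throughout, $N\ge1$, $0<s<1$, $1<p<\infty$ and $sp>N$. For an open set $\Omega\subsetneq\mathbb R^N$ put
$$d(x)=\operatorname{dist}(x,\mathbb R^N\setminus\Omega).$$
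Thus $d$ is the distance to $\partial\Omega$ inside $\Omega$, and $d=0$ outside $\Omega$. Write
$$k(x,y)=|x-y|^{-N-sp},\qquad [u]^p=\iint_{\mathbb R^N\times\mathbb R^N}|u(x)-u(y)|^p\,k(x,y)\,dx\,dy,\qquad H(u)=\int_\Omega\frac{|u|^p}{d^{sp}}\,dx .$$
The fractional Hardy constant of $\Omega$ is
$$\mathfrak h_{s,p}(\Omega)=\inf\big\{[u]^p:\ u\in C_0^\infty(\Omega),\ H(u)=1\big\}.$$

**Theorem 1** (Cinti–Prinari [CP, Theorem 1.1]). *For every open set $\Omega\subsetneq\mathbb R^N$,*
$$\mathfrak h_{s,p}(\Omega)\ \ge\ \mathfrak h_{s,p}(\mathbb R^N\setminus\{0\}).$$

### Previous work

The local analogue ($s=1$, $p>N$) is due to Avkhadiev [A]; see also Goel, Pinchover and Psaradakis [GPP]. Frank and Seiringer [FS] computed $\mathfrak h_{s,p}(\mathbb R^N\setminus\{0\})$. Sk [S] showed that $\mathfrak h_{s,p}(\Omega)>0$ for every $\Omega$, without the sharp bound.

The only earlier proof of Theorem 1 that I know is the one in [CP]. It has five ingredients.

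1. Suitable powers of $|x-z|$ are weak solutions of a Hardy equation for the fractional $p$-Laplacian [DQ, FS].
2. The minimum of finitely many such solutions is a weak supersolution. This adapts an argument of Korvenpää, Kuusi and Palatucci [KKP].
3. One can pass to the limit in the weak formulation as the poles $z$ fill a dense subset of $\partial\Omega$.
4. The Hardy constant is characterized by the existence of positive weak supersolutions [BBSZ].
5. The resulting constant is the sharp one for the punctured space, by [FS].

### What is new

The contribution of this note is a proof of Theorem 1 that uses none of these five results, and nothing beyond basic integration theory. The same argument gives a stronger statement, which we now formulate.

Fix a unit vector $\omega\in\mathbb R^N$ and set
$$\beta=\frac{sp-N}{p}\in(0,1),\qquad d\mu(\xi)=k(\omega,\xi)\,d\xi .$$
By orthogonal invariance, the $\mu$-integral of a radial function does not depend on $\omega$. For $0<\rho\le1$ define
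$$E_\rho(u)=\iint_{\{d(y)<\rho\, d(x)\}}|u(x)-u(y)|^p\,k(x,y)\,dx\,dy,\qquad C_\rho=\int_{|\xi|<\rho}\big(1-|\xi|^\beta\big)^p\,d\mu(\xi).$$
For $|\xi|<1$ we have $0<1-|\xi|^\beta\le1-|\xi|\le|\omega-\xi|$. Since $s<1$, it follows that $0<C_\rho<\infty$.

**Theorem 2.** *Let $0<\rho\le1$.*

**(a)** *Let $\Omega\subsetneq\mathbb R^N$ be open. If $u$ is measurable, vanishes outside $\Omega$ and satisfies $H(u)<\infty$, then*
$$E_\rho(u)\ \ge\ C_\rho\,H(u).$$

**(b)** *For $\Omega=\mathbb R^N\setminus\{0\}$, the infimum of $E_\rho(u)/H(u)$ over nonzero $u\in C_0^\infty(\Omega)$ equals $C_\rho$.*

To my knowledge, the sharp truncated inequalities with $\rho<1$ are new.

**Theorem 2 implies Theorem 1.** Every $u\in C_0^\infty(\Omega)$ has $H(u)<\infty$. By symmetry in $x$ and $y$ we have $[u]^p\ge2E_1(u)$. Equality holds for the punctured space, because $\{|x|=|y|\}$ is a null set. Hence (a) and (b) give
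$$\mathfrak h_{s,p}(\Omega)\ \ge\ 2C_1\ =\ \mathfrak h_{s,p}(\mathbb R^N\setminus\{0\}).\qquad\blacksquare$$

## 2. Proof of Theorem 2

Both parts use one scaling identity. For $x\ne z$ and any Borel function $h\ge0$ on $[0,\infty)$, the substitution $y=z+|x-z|\,\xi$ gives
$$\int_{\mathbb R^N}h\Big(\frac{|y-z|}{|x-z|}\Big)\,k(x,y)\,dy=\frac1{|x-z|^{sp}}\int_{\mathbb R^N}h(|\xi|)\,d\mu(\xi).\tag{1}$$

### Part (a)

By monotone convergence we may assume $\rho<1$. Define two nonnegative functions on $[0,\infty)$ by
$$f(r)=\begin{cases}(1-r^\beta)^{p-1},& r<\rho,\\ 0,& r\ge\rho,\end{cases}\qquad\quad g(r)=\begin{cases}0,& r\le1/\rho,\\ (r^\beta-1)^{p-1},& r>1/\rho.\end{cases}$$
Since $\beta>0$, the function $f$ is nonincreasing and $g$ is nondecreasing. Put
$$A=\int_{\mathbb R^N} f(|\xi|)\,d\mu(\xi),\qquad B=\int_{\mathbb R^N} g(|\xi|)\,d\mu(\xi).$$

**Step 1: convexity.** For $0<t<1$, write $a=(1-t)\frac{a-b}{1-t}+t\,\frac bt$. Applying the convexity of $|\cdot|^p$ and multiplying by $(1-t)^{p-1}$, we get
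$$(1-t)^{p-1}|a|^p\ \le\ |a-b|^p+(t^{-1}-1)^{p-1}|b|^p.\tag{2}$$

Suppose $d(y)<\rho\,d(x)$, so that $x\in\Omega$. If $y\in\Omega$, then (2) with $t=(d(y)/d(x))^\beta$ gives
$$f\Big(\frac{d(y)}{d(x)}\Big)|u(x)|^p\ \le\ |u(x)-u(y)|^p+g\Big(\frac{d(x)}{d(y)}\Big)|u(y)|^p.$$
If $y\notin\Omega$, this holds with the last term omitted, since $u(y)=0$ and $f(0)=1$.

Integrate against $k(x,y)$ over $\{d(y)<\rho\,d(x)\}$, and exchange the names of $x$ and $y$ in the last term. The restriction on $(x,y)$ is built into $f$ and $g$, so Tonelli's theorem yields
$$\int_\Omega|u(x)|^p\int_{\mathbb R^N}f\Big(\frac{d(y)}{d(x)}\Big)k(x,y)\,dy\,dx\ \le\ E_\rho(u)+\int_\Omega|u(x)|^p\int_{\mathbb R^N}g\Big(\frac{d(y)}{d(x)}\Big)k(x,y)\,dy\,dx.\tag{3}$$

**Step 2: a nearest point.** Fix $x\in\Omega$ and choose $z\notin\Omega$ with $|x-z|=d(x)$. Then
$$\frac{d(y)}{d(x)}\le\frac{|y-z|}{|x-z|}\qquad\text{for all }y\in\mathbb R^N.$$
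By (1) and the monotonicity of $f$ and $g$, the inner integral on the left of (3) is at least $A\,d(x)^{-sp}$, and the one on the right is at most $B\,d(x)^{-sp}$. Therefore
$$A\,H(u)\ \le\ E_\rho(u)+B\,H(u).\tag{4}$$

**Step 3: inversion.** In the integral $B$, substitute $\xi=\eta/|\eta|^2$. Then $d\xi=|\eta|^{-2N}d\eta$ and $|\omega-\xi|=|\omega-\eta|/|\eta|$, so
$$d\mu(\xi)=|\eta|^{sp-N}\,d\mu(\eta)=|\eta|^{\beta p}\,d\mu(\eta).$$
Since $r^{\beta p}g(1/r)=r^\beta f(r)$ for $r>0$, we obtain
$$B=\int_{\mathbb R^N}|\eta|^\beta f(|\eta|)\,d\mu(\eta).$$
The density of $\mu$ is bounded on $\{|\eta|<\rho\}$, so $A$ and $B$ are finite, and
$$A-B=\int_{\mathbb R^N}\big(1-|\eta|^\beta\big)f(|\eta|)\,d\mu(\eta)=C_\rho .$$
As $H(u)<\infty$, inequality (4) says that $C_\rho H(u)\le E_\rho(u)$. $\blacksquare$

### Part (b)

Now $d(x)=|x|$. Take $0\ne\varphi\in C_0^\infty(\mathbb R)$ and let
$$u(x)=|x|^\beta\varphi(\log|x|),$$
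which belongs to $C_0^\infty(\mathbb R^N\setminus\{0\})$. Write $\|\cdot\|$ for the norm of $L^p(\mathbb R)$, and let $\sigma=|\mathbb S^{N-1}|$, with $\sigma=2$ if $N=1$.

We apply (1) with $z=0$ to the $y$-integral in $E_\rho(u)$, and use polar coordinates in $x$. Since $\beta p-sp=-N$, we find
$$H(u)=\sigma\|\varphi\|^p,\qquad E_\rho(u)=\sigma\int_{|\xi|<\rho}\big\|\varphi-|\xi|^\beta\varphi(\cdot+\log|\xi|)\big\|^p\,d\mu(\xi).$$

Recall that $\|\varphi-\varphi(\cdot+\tau)\|\le|\tau|\,\|\varphi'\|$, and that $t\log(1/t)\le1-t$ for $0<t<1$. Taking $t=r^\beta$ with $0<r<1$, we get
$$\big\|\varphi-r^\beta\varphi(\cdot+\log r)\big\|\ \le\ (1-r^\beta)\|\varphi\|+r^\beta\log(1/r)\,\|\varphi'\|\ \le\ (1-r^\beta)\Big(\|\varphi\|+\frac{\|\varphi'\|}{\beta}\Big).$$
Hence
$$\frac{E_\rho(u)}{H(u)}\ \le\ C_\rho\Big(1+\frac{\|\varphi'\|}{\beta\,\|\varphi\|}\Big)^p.$$
Replacing $\varphi$ by $\varphi(\varepsilon\,\cdot)$ multiplies $\|\varphi'\|/\|\varphi\|$ by $\varepsilon$. Letting $\varepsilon\downarrow0$ shows that the infimum is at most $C_\rho$. By (a), it equals $C_\rho$. $\blacksquare$

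## 3. Remarks and attribution

**The constant.** In polar coordinates,
$$2C_1=2\int_0^1r^{sp-1}\Big|1-r^{\frac{N-sp}{p}}\Big|^p\,\Phi(r)\,dr,\qquad \Phi(r)=\int_{\mathbb S^{N-1}}\frac{d\theta}{|\omega-r\theta|^{N+sp}}.$$
This is the constant of [FS, Theorem 1.1]. So Section 2 also reproves the sharp Frank–Seiringer inequality in the range $sp>N$.

**Borrowed ideas.** The individual devices have precedents.

- Inequality (2) is the discrete Picone inequality, equivalent to the first part of the elementary lemma in [FS, Section 2]. The profile $|x|^\beta$, its use in trial functions, and the substitution $r\mapsto1/r$ also appear in [FS].
- The choice of $d^\beta$ as the comparison function is that of [CP].
- Comparison at a nearest boundary point was used for convex sets, with a supporting half-space, by Brasco and Cinti [BC, Proposition 3.2]. They credit the argument to De Philippis.
- A cutoff in the ratio $x/y$ is used for homogeneous kernels on the real line by Bogdan, Dyda and Szczukiewicz [BDS, Section 4].

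**Why the proof is short.** The cutoffs $\big||x|-|y|\big|>\varepsilon$ in [FS] and $|x-y|\ge\varepsilon$ in [BC] lead to principal values, whose convergence has to be proved by cancellation near the diagonal. In [FS] this is done with properties of hypergeometric functions.

The observation made here is that a cutoff in the ratio $d(y)/d(x)$ is compatible with all three steps, on any open set. It leaves the pointwise inequality intact, it keeps $f$ and $g$ monotone, and inversion exchanges the regions $0<|\xi|<\rho$ and $|\xi|>1/\rho$ exactly. There is therefore no error term to estimate. Every integrand is nonnegative, and the only limit in part (a) is the monotone limit $\rho\uparrow1$.
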